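# Flavour structure of the chiral-odd form factors of the nucleon to all orders in $\alpha_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flavour structure of the Ioffe-current light-cone sum rules for $H_T$, $E_T$ and $\tilde H_T$ to all orders in $\alpha_s$. In the chiral limit the $u$ and $d$ channels are built from four reduced amplitudes, each confined to one half of the space of Lorentz structures. The identity $E_T^d=-\tilde H_T^d$, recently found at tree level for three-quark distribution amplitudes, then holds at every perturbative order, for any number of gluon fields, and for all operators through collinear twist five. It is one of four such identities, and it has a counterpart for the $u$ quark. For a symmetric leading-twist amplitude, the twist-three contribution cancels at every order in the combination $u-2d$. It does not cancel in the isoscalar combination, as had been proposed, but is three times larger there than in the isovector one. Explicit tree-level sum rules confirm these statements and supply terms absent from the published expressions. The nucleon pole cannot satisfy all four identities unless the $d$-quark form factors vanish, so the identities restrict the sum rules rather than the nucleon. For the physical form factors, we show that the hard-scattering term obeys $H_T^d/H_T^u=-1/4$ at every order for symmetric amplitudes.

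## I. Introduction

The tensor current probes the transverse polarisation of quarks in the nucleon. Its matrix element contains three form factors per flavour [2], whose static limits give the tensor charge, the anomalous tensor magnetic moment [3] and the tensor quadrupole moment [4]. They have been studied on the lattice [5] and in the chiral quark-soliton model [6]. Above $Q^2\simeq1$ GeV$^2$ they can be related to the nucleon distribution amplitudes by light-cone sum rules. The present work establishes which features of the resulting flavour dependence are exact.

The isovector sum rules were derived in Ref. [7] and the isoscalar ones in Ref. [8]. Özdem [1] recently separated the flavours, using the Ioffe current, and drew two structural conclusions. The first is that $E_T^d$ and $\tilde H_T^d$ are opposite in the chiral limit. The second is that the leading-twist terms cancel in the isoscalar tensor charge, at the level of the least suppressed integral. All three studies work at tree level with three-quark amplitudes. Radiative corrections are available for the electromagnetic sum rules [9,10] but, to our knowledge, not for the tensor ones.

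We go beyond Ref. [1] in four respects.

1. The $d$-quark identity is extended to all orders and to higher Fock states, and the operators able to break it are identified.
2. Three further $d$-quark identities and the corresponding $u$-quark selection rules are derived.
3. The isoscalar statement is replaced by an all-order relation, and the tree-level sum rules are completed.
4. The flavour ratio of the physical $H_T$ is fixed to all orders in the hard-scattering term.

The chiral classification of baryon currents and three-quark operators is known [11–14]. The new step is to combine it with the duality properties of the tensor current. The leading-order hard kernel used in item 4 is due to Chen, He, Ma and Tong [15], and short-distance kernels for the baryon octet are the subject of Ref. [16]. We claim no novelty for the leading-order hard-scattering formulae.

Section II derives the flavour decomposition, Sec. III draws its consequences and Sec. IV summarises. The tree-level calculation is given in the Appendix.

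## II. Formalism

### A. Form factors and sum rules

We write $m$ for the nucleon mass, $\hat a=a^\mu\gamma_\mu$, $\Sigma=i\sigma_{\mu\nu}$ and $[ab]=a_\mu b_\nu-a_\nu b_\mu$. With $\Delta=p'-p=-q$, $P=p+p'$ and $Q^2=-q^2$,

$$
\langle p'|\bar\psi\Sigma\psi|p\rangle=\bar N(p')\Big\{\Sigma H_T+\frac{[\gamma\Delta]}{2m}E_T+\frac{[P\Delta]}{2m^2}\tilde H_T\Big\}N(p),\tag{1}
$$

where $\psi=u$ or $d$. We set $\bar E_T=E_T+2\tilde H_T$. Reference [1] writes $q$ in place of $\Delta$, which reverses $E_T$ and $\tilde H_T$ together.

The correlation function is

$$
\Pi^{\psi}_{\mu\nu}=i\int d^4x\,e^{iqx}\langle0|T\,\eta(0)\,\bar\psi\Sigma\psi(x)|p\rangle,\qquad
\eta=\epsilon^{abc}(u^{aT}C\gamma_\lambda u^b)\gamma_5\gamma^\lambda d^c,\tag{2}
$$

with $\langle0|\eta|p\rangle=\lambda_1mN$. We use the ordered basis of Ref. [1],

$$
\Pi_{\mu\nu}=\big\{c_1\Sigma+c_2\Sigma\hat q+c_3[q\gamma]+c_4[q\gamma]\hat q+c_5[p\gamma]+c_6[p\gamma]\hat q+c_7[qp]+c_8[qp]\hat q\big\}N.\tag{3}
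$$

Eight is also the number of helicity amplitudes. In the nucleon rest frame, conservation of angular momentum along $\mathbf q$ allows eight for spin up, and parity fixes those for spin down. Terms containing a Levi-Civita tensor are therefore not independent of Eq. (3).

The nucleon pole contributes

$$
(c_1,\dots,c_8)=\frac{\lambda_1m}{m^2-p'^2}\Big(2mH_T,\,-H_T,\,2H_T,\,\frac{E_T}{2m},\,-2H_T,\,0,\,\frac{\bar E_T}{m},\,-\frac{\tilde H_T}{m^2}\Big).\tag{4}
$$

Let $\mathcal B$ denote the Borel transformation in $p'^2$ with continuum subtraction, normalised so that the prefactor of Eq. (4) is mapped to unity. The same Borel mass and threshold are used for all structures. The sum rules of Ref. [1] are

$$
H_T=\tfrac12\mathcal B[c_3],\qquad E_T=2m\,\mathcal B[c_4],\qquad \tilde H_T=-m^2\mathcal B[c_8].\tag{5}
$$

### B. Even and odd structures

Let $*$ be the duality operation on the index pair $\mu\nu$, normalised so that $*\Sigma=\gamma_5\Sigma$. Consider the structures

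$$
\begin{aligned}
(e_1,e_2,e_3,e_4)&=(\Sigma,\ \Sigma\hat q,\ \hat p\hat q\Sigma,\ \hat p\hat q\Sigma\hat q)\,N,\\
(o_1,o_2,o_3,o_4)&=(\hat q\Sigma\hat q,\ \hat p\Sigma,\ \hat p\Sigma\hat q,\ \hat q\Sigma)\,N .
\end{aligned}\tag{6}
$$

Moving $\gamma_5$ through the matrices to the left of $\Sigma$ gives $\gamma_5e_i=*e_i$ and $\gamma_5o_i=-{*o_i}$. We call the two classes even and odd.

To express them in the basis (3) we use

$$
\hat a\Sigma=\Sigma\hat a-2[a\gamma],\qquad \hat a[b\gamma]=2[ba]-[b\gamma]\hat a,\qquad \hat p\hat qN=(w-m\hat q)N,
$$

with $w=2p\cdot q$. The structures $e_1$ and $e_2$ have only the components $c_1$ and $c_2$. The others give

$$
\begin{array}{c|cccccc}
 &c_3&c_4&c_5&c_6&c_7&c_8\\\hline
e_3&2m&0&0&-2&-4&0\\
e_4&2w&-2m&-2q^2&0&0&-4\\
o_1&0&-2&0&0&0&0\\
o_2&0&0&-2&0&0&0\\
o_3&0&0&0&-2&0&0\\
o_4&-2&0&0&0&0&0
\end{array}\tag{7}
$$

This matrix is invertible, so Eq. (6) is a basis. Two properties can be read off. First, $c_7$ and $c_8$ vanish on odd structures. Second, the combinations

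$$
\delta_1=2c_4-mc_8,\quad \delta_2=2c_5-q^2c_8,\quad \delta_3=2c_6-c_7,\quad \delta_4=2c_3+mc_7+wc_8\tag{8}
$$

vanish on even structures. In fact $\delta_i$ is $-4$ times the coefficient of $o_i$, so a correlator is even precisely when all four vanish.

### C. Chiral decomposition

We set $m_u=m_d=0$ and consider the light-cone expansion of Eq. (2) with perturbative coefficient functions, at any order in $\alpha_s$. Operators are renormalised in a scheme that respects the four-dimensional chiral and Fierz identities (see Refs. [10,17]).

The massless Feynman rules conserve flavour and chirality along each quark line. The coefficient functions are therefore invariant under $SU(2)_L\times SU(2)_R$. They also conserve the axial charge $\chi$, which is $+1$ for $q_R$ and $\bar q_L$ and $-1$ for $q_L$ and $\bar q_R$. The vacuum and the nucleon are assumed to respect isospin only. Instanton contributions to the coefficient functions are not included.

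By a Fierz transformation, the right-handed part of the Ioffe current is the $k=u$ member of the doublet

$$
\eta_R^k\propto\epsilon_{ij}\,(q_L^{iT}Cq_L^j)\,q_R^k ,
$$

where colour is suppressed. It has $\chi=-1$ and is an $SU(2)_L$ singlet. The tensor current splits into

$$
J^{+\,b}_a=\bar q_{La}\Sigma q_R^b,\qquad J^{-\,b}_a=\bar q_{Ra}\Sigma q_L^b,
$$

with $\chi=\pm2$ and $*J^\pm=\pm J^\pm$. Since $\gamma_5=1$ on $\eta_R$, the product $\eta_RJ^+$ gives the even part of $\Pi_{\mu\nu}$ and $\eta_RJ^-$ gives the odd part. The left-handed components follow by parity.

In $\eta_R^kJ_a^{+\,b}$ the right-handed indices are $k$ and $b$. Their symmetric and antisymmetric parts have $I_R=1$ and $0$. In $\eta_R^kJ_a^{-\,b}$ the right-handed indices are $k$ and $a$, and the trace and traceless parts have $I_R=0$ and $1$. Each of these four multiplets contains isospin $\tfrac12$ exactly once. For a nucleon of isospin index $n$, the matrix elements are thus

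$$
\begin{aligned}
\eta_R^kJ_a^{+\,b}:&\quad B_1\,(\delta^b_a\delta^k_n+\delta^k_a\delta^b_n)+B_0\,(\delta^b_a\delta^k_n-\delta^k_a\delta^b_n),\\
\eta_R^kJ_a^{-\,b}:&\quad A\,\delta^k_a\delta^b_n+R\,(2\delta^b_a\delta^k_n-\delta^k_a\delta^b_n).
\end{aligned}\tag{9}
$$

Setting $k=n=u$ and $a=b=\psi$ gives the central result,

$$
\boxed{\;\Pi^u=2B_1+A+R,\qquad \Pi^d=B_1+B_0+2R\;}\tag{10}
$$

with $B_0,B_1$ even and $A,R$ odd. Because the coefficient functions are invariant, each amplitude receives contributions only from operators with its own quantum numbers:

| Amplitude | Class | $\chi$ | $(I_L,I_R)$ | Minimal content | Local three-quark coupling |
|---|---|---|---|---|---|
| $B_1$ | even | $+1$ | $(\frac12,1)$ | $q_Lq_Rq_R$ | $f_N$ |
| $B_0$ | even | $+1$ | $(\frac12,0)$ | $q_Lq_Rq_R$ | $\lambda_1$ |
| $A$ | odd | $-3$ | $(\frac12,0)$ | $q_Lq_Lq_L$ | $\lambda_2$ |
| $R$ | odd | $-3$ | $(\frac12,1)$ | $q_Lq_Lq_L\,q_R\bar q_R$ | none |

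The couplings are those of Ref. [11]. The amplitude $R$ is suppressed in three ways.

*It contains no three-quark operator.* Three quark fields with $\chi=-3$ are all left-handed and have $I_R=0$. Adding derivatives, gluon fields or chiral-singlet quark pairs does not change this.

*It starts at collinear twist six or higher.* Each quark field and each gluon field strength carries at least one unit of collinear twist. A five-quark operator of twist five therefore consists of good light-cone components and longitudinal derivatives only. Such an operator annihilates helicity $\chi/2=-3/2$, so its nucleon matrix element vanishes.

*It is at least of order $\alpha_s$.* At order $\alpha_s^0$ the only singular term in Eq. (2) is a quark propagator in a background gluon field. This yields three-quark operators with gluons, to which the gluon equation of motion adds only singlet pairs.

## III. Results and discussion

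### A. Four identities in the $d$-quark channel

By Eq. (10), $\delta_i^d=2\delta_i[R]$. It follows that

$$
\delta_1^d=\delta_2^d=\delta_3^d=\delta_4^d=0\tag{11}
$$

**at every order in $\alpha_s$, for three-quark operators of any twist with any number of gluon fields, and for all operators through collinear twist five.**

The coefficients in $\delta_1$, $\delta_2$ and $\delta_3$ do not depend on $p'^2$, so these three relations commute with $\mathcal B$. Equation (4) provides the additional sum rules $H_T^{(5)}=-\frac12\mathcal B[c_5]$ and $\bar E_T^{(7)}=m\mathcal B[c_7]$. In terms of them,

$$
E_T^d=-\tilde H_T^d,\qquad H_T^{(5)d}=-\frac{Q^2}{4m^2}\tilde H_T^d,\qquad \bar E_T^{(7)d}=2m\,\mathcal B[c_6^d].\tag{12}
$$

The first is the identity of Ref. [1], now free of the tree-level and three-quark restrictions. Only quark masses and $R$ can break it. The second shows that all three $d$-quark form factors are given by one function when $H_T$ is read from $[p\gamma]$. The fourth identity fixes $c_3^d$ in terms of $c_7^d$ and $c_8^d$ before the Borel transformation.

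### B. The $u$-quark channel and the quadrupole

Since $\delta_1$ vanishes on even structures and $c_8$ on odd ones, Eq. (10) gives

$$
E_T^u+\tilde H_T^u=m\,\mathcal B\big[\delta_1[A+R]\big],\qquad \tilde H_T^u=-2m^2\,\mathcal B\big[c_8[B_1]\big].\tag{13}
$$

To the accuracy of Eq. (11), the first relation involves only operators with the quantum numbers of three quarks of equal chirality. It has no leading-twist term and no term in $\lambda_1$.

The second relation shows that the $u$-quark quadrupole comes from a single chiral multiplet. The operators that define $\lambda_1$ and $\lambda_2$ never contribute to it. The $d$-quark quadrupole does contain $\lambda_1$, and $|\lambda_1|\simeq5f_N$. This gives a symmetry reason for the dominance of the $d$ quark found in Ref. [1].

The argument extends to the general local current $\eta+t\eta_2$, where $\eta_2=\epsilon^{abc}(u^{aT}C\sigma_{\alpha\beta}u^b)\gamma_5\sigma^{\alpha\beta}d^c$ has coupling $\lambda_2$. The right-handed part of $\eta_2$ has $\chi=3$. Its product with $J^+$ has $\chi=5$ and contains no three-quark operator. For three quarks and any number of gluons the $\eta_2$ correlator is therefore odd, and has $c_8=0$. For both flavours and at every order,

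$$
\tilde H_T(t)=\frac{\lambda_1}{\lambda_1+t\lambda_2}\,\tilde H_T(0),\tag{14}
$$

where the argument is the mixing parameter. In particular, $\tilde H_T^u/\tilde H_T^d$ does not depend on $t$.

### C. Why the leading twist cancels in $u-2d$

By leading twist we mean the full contribution of twist-three operators, including their Wandzura–Wilczek terms in the higher-twist amplitudes. It is a linear functional of $\varphi=V_1-A_1$, the amplitude of $u_R(x_1)u_L(x_2)d_R(x_3)$. Neither $A$ nor $R$ has such a part, because three good fields of equal chirality carry helicity $\pm3/2$.

Exchanging the flavours of the two right-handed quarks turns $\varphi$ into $\varphi^r=\varphi(x_3,x_2,x_1)$. The $I_R=1$ and $I_R=0$ operators therefore measure $\varphi_+$ and $\varphi_-$ respectively, where $\varphi_\pm=(\varphi\pm\varphi^r)/2$. At leading twist, for every Lorentz structure and every order in $\alpha_s$,

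$$
\Pi^u=2B_1[\varphi_+],\qquad \Pi^d=B_1[\varphi_+]+B_0[\varphi_-].\tag{15}
$$

If $\varphi_-=0$, as for the asymptotic amplitude, then

$$
\Pi^u-2\Pi^d=0,\qquad \Pi^{u+d}=3\,\Pi^{u-d}.\tag{16}
$$

Section III D shows that $B_1[\varphi_+]$ does not vanish.

This differs from the second conclusion of Ref. [1]. There the least suppressed integral multiplies $-(S_1+T_1)+6T_7$ in the $u$ channel and $V_1$ in the $d$ channel, and $T_1$ is cancelled against $V_1$. However, $T_7$ also contains the leading twist. Equations (2.15), (2.16), (3.11) and (3.12) of Ref. [11] give

$$
\int V_1=\int T_1=f_N,\qquad \int S_1=0,\qquad \int T_7=\frac{f_N}{2}-\frac{\lambda_2}{12}.
$$

The two coefficients of Ref. [1] thus integrate to $2f_N-\lambda_2/2$ and $f_N$, in agreement with Eq. (16). Rescaling $T_1$ and $V_1$ at fixed $T_7$ changes $\lambda_2$ together with $f_N$, and so does not isolate the leading twist.

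### D. Tree-level sum rules

Let $k=\xi p-q$, and let $\langle f\rangle_j(\xi)$ be the amplitude $f$ integrated at fixed $x_j=\xi$. The Appendix shows that, up to $e_1$, $e_2$ and $O(x^2)$ corrections to the light-cone expansion,

$$
\Pi=\int_0^1d\xi\Big\{F\frac{\hat p\hat k\Sigma}{k^2}-mG\frac{\hat p\hat k\Sigma\hat k}{k^4}+mX\frac{\hat k\Sigma}{k^2}-m^2Y\frac{\hat k\Sigma\hat k}{k^4}\Big\}N.\tag{17}
$$

The weights are

$$
\begin{aligned}
F^d&=\langle V_1\rangle_3, & G^d&=\int_0^\xi\langle V_1-V_2-V_3\rangle_3, & X^d&=Y^d=0,\\
F^u&=2\langle T_1\rangle_2, & G^u&=2\int_0^\xi\langle T_1-T_3-T_7\rangle_2, & X^u&=\langle X_4\rangle_2,\quad Y^u=\int_0^\xi\langle X_4-X_5\rangle_2,
\end{aligned}\tag{18}
$$

where

$$
X_4=2T_2+T_3-T_7+S_1+P_1,\qquad X_5=2T_5+T_4-T_8+S_2+P_2 .
$$

The first two terms of Eq. (17) are even and the last two are odd. By Eqs. (2.20), (2.22) and (2.23) of Ref. [11], $X_4$ and $X_5$ depend only on the equal-chirality amplitudes $\Xi_4$ and $\Xi_5$, as Eq. (10) requires.

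Using Eq. (7) and $\xi m^2-w=(k^2+Q^2)/\xi$, the sum rules (5) become

$$
\begin{aligned}
H_T&=m\,\mathcal B\int_0^1d\xi\Big[\frac{X-F}{k^2}+\frac{(k^2+Q^2)\,G}{\xi k^4}-\frac{\xi m^2Y}{k^4}\Big],\\
E_T&=4m^3\,\mathcal B\int_0^1d\xi\,\frac{G+Y}{k^4},\qquad
\tilde H_T=-4m^3\,\mathcal B\int_0^1d\xi\,\frac{G}{k^4}.
\end{aligned}\tag{19}
$$

The results for $\tilde H_T^{u}$, $\tilde H_T^{d}$ and $E_T^d$ have the same form as in Ref. [1]. The others contain two kinds of term that do not appear in the expressions printed there.

* The pseudoscalar amplitudes enter through $S_i+P_i$. Their Dirac trace produces a Levi-Civita tensor, which has to be reduced to the basis (3).
* The ordering of the Dirac strings generates terms proportional to $p\cdot q$. In $H_T$ these include the term with an explicit factor $Q^2$.

For the asymptotic amplitudes, Eqs. (10), (11) and (13) of Ref. [10] give

$$
\begin{aligned}
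V_2-A_2&=20f_Nx_1x_2(1-2x_3)+12\lambda_1x_1x_2,\\
V_3-A_3&=20f_Nx_1x_3(1-2x_2)-12\lambda_1x_1x_3,
\end{aligned}
$$

with $V_1=T_1=120f_Nx_1x_2x_3$. The isospin relation of Ref. [11] then gives $T_3+T_7+S_1-P_1=40f_Nx_2x_3(1-2x_1)$. The $V_i$ and $T_i$ are the parts symmetric under $x_1\leftrightarrow x_2$. With $\bar\xi=1-\xi$ one finds

$$
F^u=2F^d=40f_N\,\xi\bar\xi^3,\qquad G^u=\tfrac{20}{3}f_N\,\xi\bar\xi^3(2\xi-1),\qquad G^d=\tfrac12G^u-2\lambda_1\xi\bar\xi^3.\tag{20}
$$

The $f_N$ terms are in the ratio $2:1$ point by point, and $\lambda_1$ is absent from $G^u$. This checks Eqs. (13) and (16) independently of the symmetry argument.

### E. What the identities imply for the nucleon

The residue of the nucleon pole, Eq. (4), has

$$
(\delta_1,\delta_2,\delta_3)\propto\Big(\frac{E_T+\tilde H_T}{m},\ -4H_T-\frac{Q^2}{m^2}\tilde H_T,\ -\frac{E_T+2\tilde H_T}{m}\Big).\tag{21}
$$

Suppose that the five $d$-quark sum rules for $c_4,\dots,c_8$ all reproduced their pole values at some $Q^2$. The first and third entries would then give $E_T^d=\tilde H_T^d=0$, and the second would give $H_T^d=0$. These five sum rules are therefore mutually consistent only if every $d$-quark form factor vanishes.

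The point can also be seen from one structure. Since $c_6$ has no nucleon pole, $m\mathcal B[c_7-2c_6]$ is a sum rule for $\bar E_T$. For the $d$ quark it returns zero, whereas lattice QCD finds $\bar E_T^d$ large and positive [5].

The odd part of the nucleon pole must thus be matched by $R$ or cancelled by other intermediate states. Radiative corrections and gluonic amplitudes cannot supply it. Consequently $E_T^d=-\tilde H_T^d$ is an exact property of this class of sum rules, and should not be taken as a prediction for the nucleon. A related dependence on the Lorentz structure was observed numerically for the $N\to\Delta$ tensor transition [18].

### F. Flavour ratio at large momentum transfer

Chirality conservation also constrains the physical form factor. In the Breit frame the component $\sigma^{12}$ of Eq. (1) measures $H_T$ alone. We consider its leading-power hard-scattering term [19], which involves three collinear quarks in each nucleon. Soft and non-factorisable contributions [20] are not covered by what follows.

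The current cannot sit on a closed massless loop, whose trace would contain an odd number of Dirac matrices. It therefore flips the helicity of one open line, while the other two keep theirs. For a transition from helicity $+\frac12$ to $-\frac12$, the struck quark must be parallel to the nucleon in both states.

In each state, label the struck quark 1, the antiparallel spectator 2 and the parallel spectator 3. Helicity conservation takes the incoming quarks 2 and 3 into the outgoing quarks 3 and 2. There is only this one configuration. The sum of all diagrams at any order therefore defines a single flavour-independent bilinear form $h(f,g)$ on the incoming and outgoing amplitudes.

The flavour assignments $(u,u,d)$ and $(d,u,u)$ have amplitudes $\varphi$ and $\varphi^r$. Isospin $\frac12$ requires the three placements of the $d$ quark to sum to zero, so $(u,d,u)$ has amplitude $-\varphi-\varphi^r$. Absorbing common factors into $h$,

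$$
H_T^d=h(\varphi^r,\varphi^r),\qquad H_T^u=-h(\varphi,\varphi+\varphi^r)-h(\varphi+\varphi^r,\varphi).\tag{22}
$$

Substituting $\varphi=\varphi_++\varphi_-$ and $\varphi^r=\varphi_+-\varphi_-$ gives

$$
H_T^u+4H_T^d=-6\big[h(\varphi_+,\varphi_-)+h(\varphi_-,\varphi_+)\big]+4h(\varphi_-,\varphi_-).\tag{23}
$$

The amplitudes $\varphi_\pm$ belong to different chiral multiplets and never mix, so the condition $\varphi_-=0$ is scale independent. When it holds,

$$
\frac{H_T^d}{H_T^u}=-\frac14,\qquad \frac{H_T^{u+d}}{H_T^{u-d}}=\frac35\tag{24}
$$

at every order in $\alpha_s$, provided $h(\varphi_+,\varphi_+)\ne0$. These are the ratios of the tensor charges in the $SU(6)$ quark model, obtained here without that model.

The proviso can be checked at leading order. A quark electric dipole vertex probes the same component of the tensor current. Its kernel, $\mathcal H_q$ in Eq. (8) of Ref. [15], is in our labelling proportional to

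$$
\frac{1}{x_2x_3y_2y_3}\Big(\frac1{\bar x_3\bar y_1}+\frac1{\bar x_1\bar y_3}-\frac1{\bar x_3\bar y_3}\Big)-\frac{2}{\bar x_1^2\bar y_1^2}\Big(\frac1{x_2y_3}+\frac1{x_3y_2}\Big)=b(x)b(y)-a(x)a(y),\tag{25}
$$

where

$$
a(x)=\frac{x_1-x_3}{x_2x_3\bar x_1\bar x_3},\qquad b(x)=\frac{x_2-x_3}{x_2x_3\bar x_1^2}.
$$

The equality follows by expanding the right-hand side with $\bar x_1=x_2+x_3$. Integrated against $120x_1x_2x_3$, the functions $a$ and $b$ give $30$ and $0$. The form $h$ is thus non-zero on the asymptotic amplitude, and Eq. (24) is the $Q^2\to\infty$ limit of the hard-scattering term. In particular, the physical isoscalar $H_T$ has a leading-twist, leading-power contribution.

## IV. Summary

Chiral symmetry and the duality of the tensor current reduce the flavour dependence of the Ioffe-current correlator to Eq. (10). The $d$-quark identity of Ref. [1] is the first of four that hold at every order in $\alpha_s$. In the chiral limit they can be broken only by operators with at least five quark fields, of collinear twist six or higher. The same decomposition restricts the $u$-quark quadrupole to one chiral multiplet, and places the leading-twist cancellation in $u-2d$ rather than $u+d$.

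These relations restrict the sum rules, and the nucleon pole cannot satisfy all of them. For the nucleon itself, the all-order statement is Eq. (23), with its consequence $H_T^d/H_T^u=-1/4$ for the hard-scattering term.

We have not repeated the numerical extrapolation to $Q^2=0$ and quote no new static moments. Values of $H_T$ and $E_T^u$ obtained from the printed expressions of Ref. [1] should be re-evaluated with Eq. (19). The size of $R$ remains to be computed.

## Appendix: QCD-side results

Following Eq. (2.3) of Ref. [11], we write

$$
4\langle0|\epsilon\,u_\alpha u_\beta d_\gamma|p\rangle=\sum_Z\mathcal Z\,(\Gamma_ZC)_{\alpha\beta}\,(\Gamma_Z'N)_\gamma ,
$$

where $\mathcal Z$ runs over the calligraphic amplitudes. Let $S(x)\propto\hat x$ be the function with Fourier transform $\hat k/k^2$. The contractions in Eq. (2) give, under the Fourier integral,

$$
\begin{aligned}
\Pi^d&=\tfrac14\sum_Z\mathcal Z\,\mathrm{Tr}[\gamma_\lambda\Gamma_Z]\;\gamma_5\gamma^\lambda S\Sigma\,\Gamma_Z'N,\\
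\Pi^u&=\tfrac12\sum_Z s_Z\,\mathcal Z\,\mathrm{Tr}[\gamma_\lambda S\Sigma\Gamma_Z]\;\gamma_5\gamma^\lambda\Gamma_Z'N .
\end{aligned}\tag{A1}
$$

Here $s_Z=+1$ for the $\mathcal T_i$ and $-1$ for the $\mathcal S_i$ and $\mathcal P_i$. The struck quark occupies slot 3 in $\Pi^d$ and slot 2 in $\Pi^u$.

For an odd string $O$ with reverse $O^R$ we use $\mathrm{Tr}[\gamma_\lambda O]\gamma^\lambda=2(O+O^R)$ and $\gamma_\lambda O\gamma^\lambda=-2O^R$. We also use $\hat x\Sigma S=S\Sigma\hat x$. Terms with $\hat xS$ or $S\hat x$ are of relative order $x^2$ and are dropped.

In the $d$ channel only the $\mathcal V_i$ survive the trace, and $\mathcal V_4,\mathcal V_5,\mathcal V_6$ give $O(x^2)$ terms. With $2px\,\mathcal V_2=V_1-V_2-V_3$ and $2\mathcal V_3=V_3$,

$$
\Pi^d=\Big\{\hat pS\Sigma\Big[V_1-\frac{m\hat x}{2px}(V_1-V_2-V_3)\Big]-mV_3\,\Sigma S\Big\}N.\tag{A2}
$$

In the $u$ channel the coefficients are as follows, with $\sigma_{\alpha p}=\sigma_{\alpha\beta}p^\beta$ and similarly for $x$. The amplitude $\mathcal T_8$ contributes at $O(x^2)$ only.

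| $\mathcal Z$ | $\Gamma_Z\otimes\Gamma'_Z$ | $\hat pS\Sigma$ | $m\hat pS\Sigma\hat x$ | $mS\Sigma$ | $m^2S\Sigma\hat x$ | $m\Sigma S$ |
|---|---|---|---|---|---|---|
| $\mathcal S_1$ | $m\,1\otimes\gamma_5$ | 0 | 0 | 1 | 0 | $-1$ |
| $\mathcal P_1$ | $m\gamma_5\otimes1$ | 0 | 0 | 1 | 0 | 1 |
| $\mathcal S_2$ | $m^2\,1\otimes\hat x\gamma_5$ | 0 | 0 | 0 | $-1$ | 0 |
| $\mathcal P_2$ | $m^2\gamma_5\otimes\hat x$ | 0 | 0 | 0 | 1 | 0 |
| $\mathcal T_1$ | $i\sigma_{\alpha p}\otimes\gamma^\alpha\gamma_5$ | 2 | 0 | 3 | 0 | $-1$ |
| $\mathcal T_2$ | $m\,i\sigma_{xp}\otimes\gamma_5$ | 0 | $-1$ | $-px$ | 1 | $px$ |
| $\mathcal T_3$ | $m\sigma_{\alpha\beta}\otimes\sigma^{\alpha\beta}\gamma_5$ | 0 | 0 | $-12$ | 0 | 0 |
| $\mathcal T_4$ | $m\sigma_{\alpha p}\otimes\sigma^{\alpha x}\gamma_5$ | 0 | $-1$ | $-5px$ | 2 | $px$ |
| $\mathcal T_5$ | $m^2i\sigma_{\alpha x}\otimes\gamma^\alpha\gamma_5$ | 0 | 0 | 0 | 3 | 0 |
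| $\mathcal T_6$ | $m^2i\sigma_{xp}\otimes\hat x\gamma_5$ | 0 | 0 | 0 | $-px$ | 0 |
| $\mathcal T_7$ | $m^2\sigma_{\alpha\beta}\otimes\sigma^{\alpha\beta}\hat x\gamma_5$ | 0 | 0 | 0 | 12 | 0 |

The relations to amplitudes of definite twist [11] are $\mathcal S_1=S_1$, $\mathcal P_1=P_1$, $\mathcal T_1=T_1$, $2\mathcal T_3=T_7$ and

$$
\begin{aligned}
2px\,\mathcal S_2&=S_1-S_2, & 2px\,\mathcal P_2&=P_2-P_1,\\
2px\,\mathcal T_2&=T_1+T_2-2T_3, & 2px\,\mathcal T_4&=T_1-T_2-2T_7,\\
2px\,\mathcal T_5&=-T_1+T_5+2T_8, & 4px\,\mathcal T_7&=T_7-T_8,\\
2(px)^2\mathcal T_6&=T_2-T_3-T_4+T_5+T_7+T_8 .
\end{aligned}
$$

On summing the columns, $T_1$ cancels from both odd structures. With $W=T_3+T_7+S_1-P_1$,

$$
\Pi^u=\Big\{2\hat pS\Sigma\Big[T_1-\frac{m\hat x}{2px}(T_1-T_3-T_7)\Big]+mS\Sigma\Big[X_4-\frac{m\hat x}{2px}(X_4-X_5)\Big]-mW\,\Sigma S\Big\}N.\tag{A3}
$$

Each combination $f$ that is divided by $px$ has zero integral, since the calligraphic amplitudes are regular at $px=0$. Integration by parts replaces $f/(2px)$ by $\frac i2\int_0^\xi f$, and $x_\rho$ becomes $i\partial/\partial k^\rho$. Using $\gamma_\rho\Sigma\gamma^\rho=0$,

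$$
S\Sigma\hat x\,\frac{f}{2px}\ \longrightarrow\ \frac{\hat k\Sigma\hat k}{k^4}\int_0^\xi f .\tag{A4}
$$

The terms $\Sigma S$ contribute only to $e_1$ and $e_2$, and Eqs. (17) and (18) follow.

As a check, order $\hat q$ to the left, as in Ref. [7]. The coefficient of $\hat q\Sigma/k^2$ in Eq. (A3) is then

$$
m(2T_1-X_4+W)=2m\,(T_1-T_2+T_7-P_1).
$$

This is the combination of amplitudes in the function $F_1$ for $H_T$ in that reference, including its pseudoscalar term.

## References

[1] U. Özdem, *Flavour decomposition of the chiral-odd form factors of the nucleon*, arXiv:2610.11745.

[2] M. Diehl, Eur. Phys. J. C **19**, 485 (2001).

[3] M. Burkardt, Phys. Rev. D **72**, 094020 (2005).

[4] J.-Y. Kim and C. Weiss, Phys. Rev. D **111**, 074007 (2025).

[5] M. Göckeler et al., Phys. Rev. Lett. **98**, 222001 (2007).

[6] N.-Y. Ghim, H.-Y. Won, J.-Y. Kim and H.-C. Kim, Phys. Rev. D **114**, 034016 (2026).

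[7] G. Erkol and A. Ozpineci, Phys. Lett. B **704**, 551 (2011).

[8] T. M. Aliev, K. Azizi and M. Savci, Phys. Rev. D **84**, 076005 (2011).

[9] V. M. Braun, A. Lenz and M. Wittmann, Phys. Rev. D **73**, 094019 (2006).

[10] I. V. Anikin, V. M. Braun and N. Offen, arXiv:1310.1375.

[11] V. Braun, R. J. Fries, N. Mahnke and E. Stein, Nucl. Phys. B **589**, 381 (2000), arXiv:hep-ph/0007279.

[12] T. D. Cohen and X. Ji, Phys. Rev. D **55**, 6870 (1997).

[13] V. M. Braun, A. N. Manashov and J. Rohrwild, Nucl. Phys. B **807**, 89 (2009).

[14] P. Wein and A. Schäfer, arXiv:1501.07218.

[15] K.-B. Chen, X.-G. He, J.-P. Ma and X.-B. Tong, arXiv:2509.22087.

[16] C.-Q. Geng, X.-N. Jin and C.-W. Liu, arXiv:2611.28492.

[17] S. Kränkl and A. Manashov, Phys. Lett. B **703**, 519 (2011).

[18] U. Özdem, arXiv:2606.16433.

[19] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[20] A. Duncan and A. H. Mueller, Phys. Rev. D **21**, 1636 (1980).
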